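\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Degenerations of Cohen-Macaulay modules]
{Degenerations of Cohen-Macaulay modules and Auslander-Reiten relations}
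\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Yoshino's degeneration problem for maximal Cohen-Macaulay modules over all quotient surface singularities and all simple singularities of even dimension. A module $M$ degenerates to a module $N$ if and only if $[N]-[M]$ is a sum of Auslander-Reiten relations. Equivalently, the two modules have the same Grothendieck class and are comparable in the hom order. For a simple singularity this is the dominance order on weights. Over an arbitrary ring of finite Cohen-Macaulay type, sums of Auslander-Reiten relations are shown to describe the jump deformations.
\end{abstract}

\maketitle

\section{Introduction}
Let $(R,\m)$ be a complete Cohen-Macaulay local algebra of dimension $d\ge 1$ over an algebraically closed field $k$ of characteristic zero, with $R/\m=k$. Following Yoshino \cite{Y3}, one says that a finitely generated $R$-module $M$ \emph{degenerates} to $N$ if there are a discrete valuation $k$-algebra $(\cV,t\cV,k)$ and a finitely generated $R\otimes_k\cV$-module $Q$, flat over $\cV$, such that
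$$Q/tQ\simeq N,\qquad Q[1/t]\simeq M\otimes_k\cV[1/t].$$
For a finite dimensional algebra the same definition describes the inclusions between orbit closures in module varieties. If such an algebra is representation-finite, then by a theorem of Zwara \cite{Z1}, which extends work of Riedtmann \cite{Ri} and Bongartz \cite{Bo}, degenerations are characterized by inequalities between dimensions of homomorphism spaces.

The corresponding problem for maximal Cohen-Macaulay (MCM) modules goes back to \cite{Y2}. Assume that $R$ has finite Cohen-Macaulay type, that is, only finitely many indecomposable MCM modules. Yoshino \cite{Y2} and Hiramatsu-Yoshino \cite[Theorem 4.4]{HY} showed that Auslander-Reiten sequences generate the \emph{extended} degeneration order, in which common summands and common multiplicities may be cancelled by definition. Hiramatsu \cite{H} described the \emph{stable} degenerations over a class of simple singularities. The degenerations themselves were determined in \cite[Theorem 3.1]{HY} for the even-dimensional singularities of type $A$, where all of them come from extensions. To our knowledge, the types $D$ and $E$ and the non-Gorenstein quotient singularities have remained open.

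We need one piece of notation. Let $\sK$ be the free abelian group on the isomorphism classes of indecomposable MCM modules, so that every MCM module $M$ has a class $[M]\in\sK$. For a non-free indecomposable $U$ with Auslander-Reiten sequence $0\to\tau U\to E_U\to U\to 0$, put $a_U=[U]+[\tau U]-[E_U]$. We write
$$M\preceq N\quad\text{if}\quad [N]-[M]=\sum_U v_Ua_U\ \text{ with integers } v_U\ge 0.$$
The main theorem reads as follows.

\begin{thm}\label{1}
Let $R$ be a quotient surface singularity or a simple singularity of even dimension. For MCM modules $M$ and $N$ the following are equivalent:
\begin{enumerate}
\item $M$ degenerates to $N$;
\item $M\preceq N$;
\item $M$ and $N$ have the same class in $K_0(\operatorname{mod}R)$, and $\dim\Hom(M,L)\le\dim\Hom(N,L)$ for every $R$-module $L$ of finite length.
\end{enumerate}
\end{thm}

The theorem covers all singular rings of finite Cohen-Macaulay type in dimension two, and all Gorenstein ones in even dimension (see \cite[Chapters 8, 11, 12]{Y1}). Condition (2) is explicit. For a simple singularity it is the dominance order on dominant weights, and for a quotient singularity it is the integrality and non-negativity of certain character sums (Corollaries \ref{dom} and \ref{char}).

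Part of the picture persists for every ring of finite type.

\begin{thm}\label{2}
Let $R$ have finite Cohen-Macaulay type. For MCM modules $M$ and $N$ the following are equivalent:
\begin{enumerate}
\item $M\preceq N$;
\item there is an exact sequence $0\to Z\to M\oplus Z\to N\to 0$ of MCM modules;
\item there is a finitely generated $R[t]$-module $Q$, flat over $k[t]$, with $Q/tQ\simeq N$ and $Q/(t-c)Q\simeq M$ for all $c\in k\setminus\{0\}$.
\end{enumerate}
If $R$ is a domain, there is an integer $n_0$, depending only on $R$, such that these conditions force $M^n$ to degenerate to $N^n$ for all $n\ge n_0$.
\end{thm}

Condition (3) of Theorem \ref{2} is close to adjacency in a versal deformation. Such adjacencies were determined by Ishii \cite{I} for rational double points, where the dominance order already appears, and by Gustavsen and Ile \cite{GI} for cones over rational normal curves. A degeneration requires more, since the generic fibre has to be trivial over the non-local ring $R\otimes_k\cV[1/t]$. For instance, over the cusp $k[[x,y]]/(y^2-x^3)$ one has $R\preceq\m$, but $R$ does not degenerate to $\m$ \cite[Proposition 3.3 and Example 5.2]{Y4}. Thus Theorem \ref{1} fails in dimension one. In odd dimension we obtain degenerations only after passing to direct powers.

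Here is the plan. Section \ref{AR} contains two lemmas on Auslander-Reiten relations. In Section \ref{RZ} we use them to construct exact sequences and families, which gives the equivalences in Theorem \ref{2}. In Section \ref{GF} we find a criterion for the generic fibre of such a family to be trivial, by means of theorems of Suslin and Rao on unimodular rows, and finish the proof of Theorem \ref{2}. Theorem \ref{1} is deduced in Section \ref{EV}.

\section{Auslander-Reiten relations}\label{AR}
From now on $R$ has finite Cohen-Macaulay type and $\cC$ is the category of MCM modules. We take the following facts from \cite[Chapters 1--4]{Y1}.
\begin{itemize}
\item The category $\cC$ is Krull-Schmidt and closed under kernels of surjections.
\item The ring $R$ is an isolated singularity. Thus the objects of $\cC$ are locally free on the punctured spectrum. For $X,Y\in\cC$, the space $\Ext^1(X,Y)$ and the space $\underline{\Hom}(X,Y)$ of morphisms modulo those factoring through a free module are finite dimensional.
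\item Every non-free indecomposable $U$ is the end term of an Auslander-Reiten sequence, and $\tau U$ determines $U$.
\end{itemize}
Let $G$ be the direct sum of all indecomposables and $\Lambda=\End(G)$. The functor $\Hom(G,-)$ identifies $\cC$ with the finitely generated projective right $\Lambda$-modules. It turns the Auslander-Reiten sequence ending in $U$ into a projective resolution of the one-dimensional module $S_U$.

The \emph{defect} of a surjection $p:Y\to N$ in $\cC$ is the function
$$\delta_p(U)=\dim\Coker\big(\Hom(U,Y)\to\Hom(U,N)\big)$$
on the non-free indecomposables. The next formula is standard, see the proof of \cite[Theorem 13.7]{Y1}.

\begin{lem}\label{defect}
If $Z$ is the kernel of $p$, then $[Z]+[N]-[Y]=\sum_U\delta_p(U)a_U$.
\end{lem}
\begin{proof}
The cokernel of $\Hom(G,p)$ is a $\Lambda$-module of finite length whose composition factors are the $S_U$, with multiplicities $\delta_p(U)$. The alternating sum of the terms of a finite projective resolution is additive on short exact sequences. It equals $[Z]+[N]-[Y]$ for this cokernel and $a_U$ for $S_U$.
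\end{proof}

In particular, $K_0(\operatorname{mod}R)=K_0(\cC)$ is the quotient of $\sK$ by the subgroup generated by the $a_U$.

\begin{lem}\label{key}
Let $X,Y\in\cC$ satisfy $[Y]-[X]=\sum_Uu_Ua_U$ with integers $u_U\ge0$. If $u_U=0$ whenever $U$ is a direct summand of $Y$, then $u_U=0$ for all $U$.
\end{lem}
\begin{proof}
Let $\cP$ consist of the direct sums of copies of $R$ and of the modules $U$ with $u_U=0$. Thus $Y\in\cP$. Taking the Auslander-Reiten sequence of each $U$ with multiplicity $u_U$, we get an exact sequence
$$0\to A\to B\xrightarrow{\pi}C\to 0.$$
No indecomposable summand of $C$ lies in $\cP$, so every morphism from an object of $\cP$ to $C$ lifts to $B$.

For $W\in\cC$, let $H(W)$ be the quotient of $\Hom(C,W)$ by the morphisms factoring through $\cP$. Its dimension $h(W)$ is finite because $R\in\cP$. The sequence $H(A)\to H(B)\to H(C)$ is exact. Indeed, let $f:C\to B$ be such that $\pi f=gg'$ factors through an object of $\cP$, and write $g=\pi\tilde g$. Then $f-\tilde gg'$ takes values in $A$.

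Suppose that $C\ne0$. Then $1_C$ is not in the image of $H(B)$, since $1_C=\pi f+gg'=\pi(f+\tilde gg')$ would split $\pi$. Hence $h(A)+h(C)>h(B)$. Applying the additive function $h$ to the given relation, we find
$$0=h(Y)=h(X)+h(A)+h(C)-h(B)>0,$$
which is absurd.
\end{proof}

\section{Riedtmann-Zwara sequences}\label{RZ}
A \emph{Riedtmann-Zwara sequence} for $(M,N)$ is an exact sequence
\begin{equation}\label{seq}
0\to Z\xrightarrow{f=(\varphi,\psi)}M\oplus Z\to N\to0
\end{equation}
in $\cC$. We call it \emph{minimal} if $f$ lies in the radical of $\cC$. In that case $\psi$ lies in the radical of $\End(Z)$, so a power of $\psi$ lies in $\m\End(Z)$.

The idea of choosing a sequence of maximal defect in the next proof comes from \cite{Z1}; it is also used in \cite{H}. Lemma \ref{key} takes the place of the dimension counts of \cite{Z1}, which are not available when homomorphism spaces are infinite dimensional.

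\begin{prop}\label{exist}
If there is a Riedtmann-Zwara sequence for $(M,N)$, then $M\preceq N$. If $M\preceq N$, then there is a minimal one.
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{defect}. Now let $[N]-[M]=\sum v_Ua_U$ with $v_U\ge0$. Consider the surjections $p:Y\to N$ in $\cC$ such that $\delta_p(U)\le v_U$ for all $U$; the identity of $N$ is one of them. Choose one for which $\sum_U\delta_p(U)$ is maximal. After removing a summand of $Y$ on which $p$ vanishes, we may assume that $p$ is right minimal, that is, every $g\in\End(Y)$ with $pg=p$ is invertible.

Let $Y=Y'\oplus U$ with $U$ non-free indecomposable, and let $q:Y'\oplus E_U\to Y$ be the natural surjection. The cokernel of $\Hom(G,q)$ is $S_U$. Hence the image of $\Hom(G,p)$ modulo the image of $\Hom(G,pq)$ is either $S_U$ or zero. In the second case $p=pqg$ for some $g$. Then $qg$ is invertible and $q$ splits, which is false. So $\delta_{pq}$ is obtained from $\delta_p$ by adding one at $U$. By maximality, $\delta_p(U)=v_U$.

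Let $Z$ be the kernel of $p$. Lemma \ref{defect} gives
$$[Y]-[M\oplus Z]=\sum_U(v_U-\delta_p(U))a_U,$$
and we have just seen that Lemma \ref{key} applies to this relation. Thus $Y\simeq M\oplus Z$. The inclusion $f:Z\to Y$ is radical, because $p(1-fg)=p$ for all $g:Y\to Z$.
\end{proof}

For an $R$-module $X$ we write $X[t]=X\otimes_kk[t]$. As in \cite{Ri}, a sequence \eqref{seq} defines a family
\begin{equation}\label{fam}
Q=\Coker\big(f_t=(\varphi,\psi+t):Z[t]\to M[t]\oplus Z[t]\big).
\end{equation}
The map $f_t$ is injective, as one sees from leading coefficients.

\begin{prop}\label{family}
The conditions (1), (2) and (3) of Theorem \ref{2} are equivalent. If \eqref{seq} is minimal, then the family \eqref{fam} satisfies (3).
\end{prop}
\begin{proof}
By Proposition \ref{exist}, (1) and (2) are equivalent to the existence of a minimal sequence \eqref{seq}. For such a sequence $\psi+c$ is invertible when $c\neq0$. So $(\varphi,\psi+c)$ is injective for every $c\in k$, with cokernel $M$ for $c\ne0$ and $N$ for $c=0$. By the snake lemma every $t-c$ is a non-zero divisor on $Q$. Hence $Q$ is flat over $k[t]$, and (3) holds.

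To derive (2) from (3) we adapt the method of \cite{Z2} and \cite{Y3}. The module $\Ext^1_{R[t]}(M[t],Q)$ has finitely many associated primes, so $t-c$ is a non-zero divisor on it for some $c\ne0$. An isomorphism $M\to Q/(t-c)Q$ then lifts to a map $\alpha:M[t]\to Q$. By Nakayama's lemma and flatness, $\alpha$ is bijective at the prime $(\m,t-c)$, and therefore at the prime $\m[t]$.

Put $\widehat Q=Q\otimes_{R[t]}R[[t]]$. Elements outside $\m[[t]]$ are non-zero divisors on $M[[t]]$, so $\alpha$ induces an exact sequence
\begin{equation}\label{hat}
0\to M[[t]]\to\widehat Q\to Z\to0,
\end{equation}
where $\m[[t]]$ is not in the support of $Z$. It follows that $\m[[t]]+\operatorname{ann}Z$ contains a power of $t$. Hence $Z$ is finitely generated over the complete ring $R$, and has the same depth over $R$ as over $R[[t]]$. The first two terms of \eqref{hat} are MCM over $R[[t]]$, so $Z\in\cC$. Moreover, if $\psi$ denotes the action of $t$ on $Z$, a power of $\psi$ lies in $\m\End_R(Z)$. Thus $\psi^*$ is nilpotent on $\Ext^1_R(Z,M)$.

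Write the class of \eqref{hat} as
$$\xi=\sum_i\xi_it^i\in\Ext^1_R(Z,M[[t]])=\Ext^1_R(Z,M)[[t]].$$
Multiplication by $t$ is an endomorphism of the sequence \eqref{hat}, so $t\xi=\psi^*\xi$. This gives $\xi_i=(\psi^*)^n\xi_{i+n}$ for all $n$, whence $\xi=0$. Therefore \eqref{hat} splits over $R$, and $\widehat Q/tM[[t]]\simeq M\oplus Z$. The required sequence is
$$0\to\widehat Q/M[[t]]\xrightarrow{\ t\ }\widehat Q/tM[[t]]\to\widehat Q/t\widehat Q\to0.$$
\end{proof}

The following consequence was obtained in \cite{H} for hypersurfaces whose stable Auslander-Reiten relations are invariant under the syzygy functor.

\begin{cor}
Let $R$ be Gorenstein. Then $M$ stably degenerates to $N$ in the sense of \cite{Y4} if and only if $M\oplus R^a\preceq N\oplus R^b$ for some $a,b\ge0$.
\end{cor}
\begin{proof}
By \cite[Theorems 5.1 and 6.1]{Y4}, a stable degeneration exists if and only if there is a triangle $Z\to M\oplus Z\to N\to Z[1]$ in the stable category whose component $Z\to Z$ is nilpotent. Any triangle comes from an exact sequence, up to free summands, and Lemma \ref{defect} applies to it. Conversely, for a minimal sequence \eqref{seq} the map $\psi$ is nilpotent in $\underline{\End}(Z)$.
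\end{proof}

\section{The generic fibre}\label{GF}
In this section $R$ is a domain, which is automatic for $d\ge2$. To turn the family \eqref{fam} into a degeneration, we have to trivialize it away from $t=0$. We work with the coordinate $s=1/t$ and use the following results of Suslin \cite[Theorem 2.6]{S} and Rao \cite[Section 2]{Ra}.

\begin{thm}[Suslin, Rao]\label{SR}
Let $A$ be a commutative noetherian local $\mathbb Q$-algebra of dimension $j\ge1$.
\begin{enumerate}
\item For $n\ge j+2$, the elementary subgroup of ${\rm GL}_n(A[s])$ acts transitively on unimodular columns of length $n$.
\item The group ${\rm GL}_{j+1}(A[s])$ acts transitively on unimodular columns of length $j+1$.
\end{enumerate}
\end{thm}

Let $\iota_0$ be the $(r+z)\times z$ matrix of the inclusion of the last $z$ coordinates. Treating one column at a time, we deduce that for $r\ge j$ every split injective $(r+z)\times z$ matrix over $A[s]$ has the form $\gamma\iota_0$ with $\gamma$ invertible. If $r\ge j+1$, then $\gamma$ can be taken to be a product of elementary matrices.

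We extend this statement to modules which are not free at $\m$. Let $M,Z\in\cC$, put $Y=M\oplus Z$, and let $\iota:Z\to Y$ be the inclusion. We say that an $R[s]$-linear map $h:Z[s]\to Y[s]$ is \emph{trivial modulo} an ideal $I\subset R$ if
$$h-g\iota\in I\Hom(Z,Y)[s]\quad\text{for some automorphism } g \text{ of } Y[s].$$
The induction below and the auxiliary ring $R[T]/(T^2-xT)$ are borrowed from the cancellation theory of projective modules, see \cite{Li}, \cite{DK}.

\begin{prop}\label{cancel}
Assume that $\rk M\ge d$. Let $h:Z[s]\to Y[s]$ be split injective and trivial modulo every $\m$-primary ideal. Then $h$ is trivial modulo the zero ideal. In particular, $\Coker h\simeq M[s]$.
\end{prop}
\begin{proof}
We show that $h$ is trivial modulo every proper ideal $I$, by induction on $j=\dim R/I$. The case $j=0$ is the hypothesis, so let $j\ge1$. Put $r=\rk M$ and $z=\rk Z$.

The minimal primes of $I$ differ from $\m$, so $M$ and $Z$ become free over the semilocalization of $R$ at these primes. Hence there is $x\in\m$, lying in none of them, such that $M[1/x]$ and $Z[1/x]$ are free. After replacing $x$ by a power, we find maps
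$$a_M:R^r\to M,\quad b_M:M\to R^r,\quad a_Z:R^z\to Z,\quad b_Z:Z\to R^z$$
such that $a=a_M\oplus a_Z$ and $b=b_M\oplus b_Z$ satisfy $ab=x$ and $ba=x$.

By induction $h$ is trivial modulo $I+(x^2)$. Composing $h$ with an automorphism, we may assume that $h\equiv\iota+x^2\eta$ modulo $I$ for some $\eta$. In terms of the matrix $c=b\eta a_Z$ over $R[s]$, this reads
\begin{equation}\label{cong}
h\equiv\iota+acb_Z\pmod I.
\end{equation}
Thus $ha_Z\equiv a(\iota_0+xc)$, and $\iota_0+xc$ is split injective over $(R/I)[1/x][s]$.

The ring $R'=R[T]/(T^2-xT)$ is local and free over $R$ with basis $1,T$. In particular $R'/IR'$ has dimension $j$. In every residue field of $(R'/IR')[s]$ we have $T=0$ or $T=x\neq0$, and in both cases $\iota_0+Tc$ has rank $z$. So this matrix is split injective over $(R'/IR')[s]$. We claim that
$$\gamma\iota_0\equiv\iota_0+Tc\pmod I\quad\text{for some }\gamma\in{\rm GL}_{r+z}(R'[s]).$$
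If $I=0$, this follows from Theorem \ref{SR} because $r\ge d=j$. If $I\ne0$, then $r\ge j+1$. In this case we obtain a product of elementary matrices over $(R'/IR')[s]$, and it lifts to $R'[s]$.

Let $\gamma_0\in{\rm GL}_{r+z}(R[s])$ be the value of $\gamma$ at $T=0$. Then $\gamma_0\iota_0\equiv\iota_0$. Hence $\gamma\gamma_0^{-1}=1+Tc'$ for a matrix $c'$ over $R[s]$ with $c'\iota_0\equiv c$ modulo $I$. The inverse of $1+Tc'$ has the form $1+Tc''$, where
$$c'+c''+xc'c''=0=c'+c''+xc''c'.$$
Since $ba=x$, these equations show that $g=1+ac'b$ is an automorphism of $Y[s]$, with inverse $1+ac''b$. Finally, $g\iota=\iota+ac'\iota_0b_Z\equiv h$ by \eqref{cong}.
\end{proof}

The hypothesis of Proposition \ref{cancel} concerns finite dimensional algebras. We check it by the classical logarithm argument for $K_1$ of a nilpotent ideal. For subspaces $X,Y$ of an algebra, $[X,Y]$ denotes the span of the elements $xy-yx$.

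\begin{lem}\label{log}
Let $B$ be a finite dimensional $k$-algebra with radical $J$, and let $e\in B$ be an idempotent. Let $\theta\in J$ satisfy $\theta^j\in[B,B]+eJe$ for all $j\ge1$. Then $1+s\theta=\gamma\exp(y)$, where $y\in eJe[s]$ and $\gamma$ lies in the commutator subgroup $D$ of $B[s]^\times$.
\end{lem}
\begin{proof}
The Lie algebra $J[s]$ is nilpotent, so the commutator subgroup of $\exp(J[s])$ is $\exp([J,J][s])$. By the Campbell-Hausdorff formula, $\exp$ induces a group homomorphism from $(J[s],+)$ to $B[s]^\times/D$. For $u\in B^\times$ and $w\in J[s]$ the elements $uw$ and $wu$ are conjugate, so $uw-wu$ lies in its kernel. Every element of $B$ is a sum of two units, hence the kernel contains $[B,J][s]$.

A Wedderburn decomposition of $B$ shows that $[B,B]\cap J=[B,J]$. The hypothesis therefore gives $\log(1+s\theta)\in y+[B,J][s]$ for some $y\in eJe[s]$, and the claim follows.
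\end{proof}

To a minimal sequence \eqref{seq} we attach the following data:
\begin{itemize}
\item the module $X=M\oplus Z\oplus G$, the algebra $S=\End(X)$ and its radical $J$;
\item the projection $e\in S$ onto $M$;
\item the element $\theta\in J$ which equals $f$ on $Z$ and vanishes on $M\oplus G$.
\end{itemize}

\begin{thm}\label{crit}
Let \eqref{seq} be minimal. If $\rk M\ge d$ and $\theta^j\in[S,S]+eJe$ for all $j\ge1$, then $M$ degenerates to $N$.
\end{thm}
\begin{proof}
Let $Q$ and $f_t$ be as in \eqref{fam}. We first show that $f_t$ splits at every prime $\fP\ne(\m,t)$ of $R[t]$. The cokernel $C$ of $\psi+t$ is the module $Z$, with $t$ acting as $-\psi$. Outside the support of $C$ the map $\psi+t$ is bijective, so we may assume that $\fP$ lies in this support. The module $C$ is finite over $R$, and $t$ is nilpotent on $C/\m C$. Hence $\fP\subset(\m,t)$ and $\fP\cap R\ne\m$, so that $R[t]_\fP$ is regular. Since $t$ is a non-zero divisor on $Q$ with quotient $N$, the module $Q$ is MCM at $(\m,t)$. Thus $Q_\fP$ is free, and $f_t$ splits at $\fP$.

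Now consider
$$h_0=(s\varphi,1+s\psi):Z[s]\to M[s]\oplus Z[s].$$
Where $s$ is invertible, $h_0=sf_t$ with $t=1/s$. At a prime containing $s$, the map $1+s\psi$ is bijective by Nakayama's lemma. So $h_0$ splits at every prime of $R[s]$, and is therefore split injective.

Put $Z'=Z\oplus G\oplus X$, so that $M\oplus Z'=X\oplus X$, and let $\iota$ be the inclusion of $Z'$. The map
$$h=\operatorname{diag}(1+s\theta,1)\,\iota:Z'[s]\to(X\oplus X)[s]$$
is the direct sum of $h_0$ and an identity map. Let $I$ be an $\m$-primary ideal. Lemma \ref{log} for $B=S/IS$ gives $1+s\theta=\gamma\exp(y)$ in $B[s]$. Since $y=ye$, we have $h\equiv\operatorname{diag}(\gamma,1)\iota$ modulo $I$. By Whitehead's lemma, $\operatorname{diag}(\gamma,1)$ is a product of elementary $2\times2$ matrices over $B[s]$. It therefore lifts to ${\rm GL}_2(S[s])$, and $h$ is trivial modulo $I$.

Proposition \ref{cancel} yields $\Coker h_0\simeq M[s]$, whence $Q[1/t]\simeq M[t,t^{-1}]$. Together with Proposition \ref{family}, this shows that $Q\otimes_{k[t]}k[t]_{(t)}$ is a degeneration of $M$ to $N$.
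\end{proof}

The next corollary completes the proof of Theorem \ref{2}.

\begin{cor}\label{power}
There is an integer $n_0$, depending only on $R$, such that $M^n$ degenerates to $N^n$ whenever $M\preceq N$ and $n\ge n_0$.
\end{cor}
\begin{proof}
An indecomposable $U$ is locally free of positive rank on the punctured spectrum. So the quotient of $\Lambda$ by the morphisms factoring through powers of $U$ is finite dimensional. Consequently there is an integer $n_1$ such that, for every indecomposable $U$, any composite of $n_1$ radical morphisms in $\cC$ factors through a power of $U$. Put $n_0=\max(d,n_1+1)$.

Let $n\ge n_0$ and $M\preceq N$; we may assume that $M\ne0$. Choose a minimal sequence \eqref{seq} and a primitive $n$-th root of unity $\zeta$. The map $\bigoplus_{i=1}^n\zeta^if$ defines a minimal sequence for $(M^n,N^n)$. Let $S,J,e,\theta$ be its data. Then $\theta=\sum_i\zeta^i\theta_i$, where the $\theta_i$ are conjugate to each other and $\theta_i\theta_l=0$ for $i\ne l$. For $1\le j<n$ we get
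$$\theta^j\equiv\Big(\sum_i\zeta^{ij}\Big)\theta_1^j=0\pmod{[S,S]}.$$
For $j\ge n$ we have $\theta^{j-1}\in SeS$, and so $\theta^j\in JeS\subset[S,S]+eJe$. Thus Theorem \ref{crit} applies.
\end{proof}

\section{Quotient surface singularities and simple singularities}\label{EV}
In this section $R$ is one of the rings of Theorem \ref{1}. We begin with a description of their modules.

A quotient surface singularity is a ring $R=A^\Gamma$, where $A=k[[V]]$ is the completed symmetric algebra of a two-dimensional space $V$ and $\Gamma\subset{\rm GL}(V)$ is a finite group without pseudo-reflections. By results of Herzog and Auslander (see \cite[Chapter 10]{Y1}), the modules $M_\rho=(A\otimes\rho)^\Gamma$ match the isomorphism classes in $\cC$ with the representations $\rho$ of $\Gamma$. The module $A$ is an additive generator of $\cC$, and $\End_R(A)$ is the skew group ring $A*\Gamma$. The Auslander-Reiten sequences are
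\begin{equation}\label{koszul}
0\to M_{\rho\otimes\det V}\to M_{\rho\otimes V}\to M_\rho\to0
\end{equation}
for the non-trivial irreducible $\rho$. The divisor class group of $R$ is finite.

A simple singularity of even dimension $d$ is a hypersurface
$$F(x_0,x_1,x_2)+x_3^2+\dots+x_d^2=0,$$
where $F$ is the equation of $A^\Gamma$ for a non-trivial $\Gamma\subset{\rm SL}(V)$. By Kn\"orrer periodicity \cite{K}, its stable category $\underline\cC$ does not depend on $d$. Hence the non-free indecomposables $U_i$ are indexed by the vertices of a Dynkin diagram, $\tau U_i=U_i$, and $E_{U_i}$ is the sum of a free module and the $U_j$ with $j$ adjacent to $i$. Let $\alpha_i$ and $\varpi_i$ be the simple roots and the fundamental weights. We put
$$\lambda(M)=\sum_im_i\varpi_i\quad\text{for}\quad M=R^m\oplus\bigoplus_iU_i^{m_i}.$$
The map $(\lambda,\rk)$ is injective on $\sK$ and sends $a_{U_i}$ to $(\alpha_i,0)$. Thus
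\begin{equation}\label{weights}
M\preceq N\iff\rk M=\rk N\ \text{ and }\ \lambda(N)-\lambda(M)\in\sum_i\mathbb Z_{\ge0}\,\alpha_i.
\end{equation}

The first two lemmas take care of the two hypotheses of Theorem \ref{crit}.

\begin{lem}\label{trace}
Let $X$ be an additive generator of $\cC$, let $J$ be the radical of $S=\End(X)$, and let $e\in S$ be a non-zero idempotent. Then $J\subset[S,S]+eJe$.
\end{lem}
\begin{proof}
Let $\epsilon\in S$ be the projection onto a summand isomorphic to $R$, so that $\underline S=\underline{\End}(X)=S/S\epsilon S$. We claim that the radical of $\underline S$ lies in $[\underline S,\underline S]$. This says that $\dim\underline S/[\underline S,\underline S]$ equals the number of simple $\underline S$-modules, which is a Morita invariant property. By Kn\"orrer periodicity it is enough to check it for $R=A^\Gamma$ and $X=A$.

In this case $S=A*\Gamma$, $\epsilon=|\Gamma|^{-1}\sum_g g$ and $J=\bigoplus_g\n g$, where $\n$ is the maximal ideal of $A$. For $v\in V$ and $p\in A$ we have $[v,pg]=(v-g(v))pg$. If $g\ne1$, then $1-g$ is invertible on $V$, so $\n g\subset[S,S]$. For $p\in\n$ it follows that $p\equiv|\Gamma|\,p\epsilon$ modulo $[S,S]$. Hence $J\subset[S,S]+S\epsilon S$, as claimed.

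We return to the general case. Since $S\epsilon S\subset[S,S]+\epsilon S\epsilon$, every $y\in J$ is congruent modulo $[S,S]$ to $\mu\epsilon$ for some $\mu\in R$. Taking traces over the field of fractions of $R$, we get $\mu=\tr y$. A non-zero idempotent of the semisimple algebra $S/J$ is not a sum of commutators, so $\mu\in\m$. Let $r>0$ be the rank of $eX$. The element $y'=r^{-1}\mu e$ lies in $eJe$ and has trace $\mu$. Therefore $y'\equiv\mu\epsilon\equiv y$ modulo $[S,S]$.
\end{proof}

\begin{lem}\label{small}
If $M\preceq N$ and $\rk M<d$, then $M\simeq N$.
\end{lem}
\begin{proof}
For $d=2$ the two modules are zero or reflexive of rank one. They have the same class in $K_0(\operatorname{mod}R)$, hence the same divisor class, and so they are isomorphic.

Let $R$ be simple with $d\ge4$, and let $\sum n_i\alpha_i$ be the highest root. In dimension two $U_i$ has rank $n_i$, by the McKay correspondence. Its syzygy has the same rank, because the syzygy functor induces an automorphism of the Dynkin diagram. So the reduced matrix factorization of $U_i$ has size $2n_i$. Kn\"orrer's functor turns a reduced factorization of size $m$ into a reduced one of size $2m$, whose determinant is the $m$-th power of the new equation up to sign. The new cokernel thus has rank $m$. It follows that $\rk U_i=2^{d/2-1}n_i$ in dimension $d$.

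Write $\lambda(N)=\sum m_i\varpi_i$. From $\rk N<d\le2^{d/2}$ we get $\sum m_in_i\le1$. So $\lambda(N)$ is zero or minuscule, and is minimal among the dominant weights. By \eqref{weights}, $M\simeq N$.
\end{proof}

The third lemma provides the test modules for condition (3) of Theorem \ref{1}.

\begin{lem}\label{test}
For every non-zero $W\in\cC$ there are an integer $n\ge1$ and a module $L$ of finite length such that the functors $\Ext^1(-,L)$ and $\Ext^1(-,W^n)$ on $\cC$ are isomorphic.
\end{lem}
\begin{proof}
Suppose first that $d=2$. Let $n$ be the order of the class group, let $r=\rk W^n$, and let $\omega$ be the canonical module. By Bourbaki's theorem \cite[Chapter VII, \S4.9]{Bou}, the module $\Hom(\omega,W^n)$ is an extension of an ideal by $R^{r-1}$. An ideal of a normal domain is generated by two elements at all primes of height at most one. We thus obtain a map $\omega^{r+1}\to W^n$ whose cokernel $L$ has finite length. Its kernel is reflexive of rank one, with divisor class $(r+1)[\omega]-n[\det W]=[\omega]$, since $n$ divides $r$. So there is an exact sequence
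$$0\to\omega\to\omega^{r+1}\to W^n\to L\to0.$$
The claim follows because $\Ext^i(-,\omega)$ vanishes on $\cC$ for $i\ge1$.

Now let $R$ be simple. We identify $\underline\cC$ with the singularity category $D_{\rm sg}(R)$. For modules $X$ and $Y$, the map $\Ext^i(X,Y)\to\Hom_{D_{\rm sg}(R)}(X,Y[i])$ is bijective if $i>d$, and also if $i\ge1$ and $X\in\cC$, see \cite{Bu}. So it is enough to find $L$ with $L\simeq W^n$ in $D_{\rm sg}(R)$.

Let $\cT\subset D_{\rm sg}(R)$ be the full subcategory of objects isomorphic to a bounded complex with cohomology of finite length. Such a complex is quasi-isomorphic to a bounded complex of modules of finite length, that is, to a complex over a quotient $\bar R$ of $R$ by a system of parameters. As $\bar R$ is self-injective, this complex is isomorphic to a module in $D_{\rm sg}(\bar R)$. As $\bar R$ has finite projective dimension over $R$, the same holds in $D_{\rm sg}(R)$. Thus every object of $\cT$ is isomorphic to a module of finite length.

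Since $\cT$ is closed under shifts, every morphism in $\cT$ can be written as $L\to L'[d+1]$ with modules $L,L'$ of finite length. Such a morphism lifts to the derived category, so its cone lies in $\cT$. Hence $\cT$ is a triangulated subcategory. If a system of parameters $\mathbf x$ annihilates $\underline{\End}(G)$, then every $X\in\cC$ is a direct summand of the Koszul complex $X/\mathbf xX$ in $D_{\rm sg}(R)$. So $\cT$ is dense. By Thomason's theorem \cite[Theorem 2.1]{T}, a strictly full dense triangulated subcategory contains every object whose Grothendieck class is zero. The group $K_0(\underline\cC)$ is a quotient of the weight lattice modulo the root lattice, hence finite. So $W^n\in\cT$ for some $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
Assume (1). By \cite[Theorem 2.2]{Y3} there is an exact sequence $0\to Z\to M\oplus Z\to N\to0$ of finitely generated modules. This gives the equality of classes, and applying $\Hom(-,L)$ gives the inequalities in (3).

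Assume (3). By Lemma \ref{defect} we can write $[N]-[M]=\sum v_Ua_U$ with $v_U\in\mathbb Z$. Fix $U$, and let $n$ and $L$ be given by Lemma \ref{test} for $W=\tau U$. For any non-free indecomposable $U'$, the value of the additive function $\dim\Hom(-,L)$ on $a_{U'}$ is the dimension of the kernel of
$$\Ext^1(U',L)\to\Ext^1(E_{U'},L).$$
Here we may replace $L$ by $W^n$. The kernel then becomes the cokernel of
$$\Hom(E_{U'},W^n)\to\Hom(\tau U',W^n).$$
Since $\tau U'\to E_{U'}$ is left almost split, this cokernel has dimension $n$ for $U'=U$ and vanishes otherwise. Therefore
$$nv_U=\dim\Hom(N,L)-\dim\Hom(M,L)\ge0,$$
and (2) holds.

Assume (2). If $\rk M<d$, then $M\simeq N$ by Lemma \ref{small}. Otherwise, choose a minimal sequence \eqref{seq} by Proposition \ref{exist}. By Lemma \ref{trace} it satisfies the hypotheses of Theorem \ref{crit}, and we obtain (1).
\end{proof}

\begin{rem}
In particular, direct summands can be cancelled over these rings: if $X\in\cC$ and $M\oplus X$ degenerates to $N\oplus X$, then $M$ degenerates to $N$.
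\end{rem}

We finish with the explicit forms of the criterion. The first one restates \eqref{weights}.

\begin{cor}\label{dom}
Over a simple singularity of even dimension, $M$ degenerates to $N$ if and only if $\rk M=\rk N$ and $\lambda(M)\le\lambda(N)$ in the dominance order.
\end{cor}

\begin{cor}\label{char}
Let $R=A^\Gamma$, and let $\mu,\nu$ be representations of $\Gamma$ with characters $\chi_\mu,\chi_\nu$. Then $M_\mu$ degenerates to $M_\nu$ if and only if $\dim\mu=\dim\nu$ and
$$v_\rho=\frac1{|\Gamma|}\sum_{g\ne1}\frac{\chi_\nu(g)-\chi_\mu(g)}{\det_V(1-g)}\big(\chi_\rho(g^{-1})-\dim\rho\big)$$
is a non-negative integer for every irreducible representation $\rho$.
\end{cor}
\begin{proof}
By \eqref{koszul}, $M_\mu\preceq M_\nu$ means that $\chi_\nu(g)-\chi_\mu(g)=\det_V(1-g)\chi(g)$ for all $g$, where $\chi$ is the character of a representation without invariants. For $g=1$ this says that $\dim\mu=\dim\nu$. The equations for $g\ne1$, together with $\langle\chi,1\rangle=0$, determine a unique class function $\chi$. Its coefficient at $\chi_\rho$ is $\langle\chi,\chi_\rho\rangle-\dim\rho\cdot\langle\chi,1\rangle=v_\rho$.
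\end{proof}

\begin{example}
Let $R=k[[x,y,z]]/(x^2+y^3+z^5)$, with the Bourbaki numbering of $E_8$. The MCM modules of rank two are $R^2$, $U_8$ and $U_1$. In the basis of simple roots,
$$\varpi_8=(2,3,4,6,5,4,3,2),\qquad\varpi_1=(4,5,7,10,8,6,4,2).$$
So $R^2$ degenerates to $U_8$, and the indecomposable module $U_8$ degenerates to the indecomposable module $U_1$.
\end{example}

\begin{rem}
In types $D$ and $E$ the highest root is a fundamental weight. By Corollary \ref{dom}, in every even dimension a free module then degenerates to a non-free indecomposable one. A non-trivial chain of degenerations by extensions ends in a decomposable module. Hence the description by extensions in \cite[Theorem 3.1]{HY} holds for an even-dimensional simple singularity only in type $A$.
\end{rem}

\end{document}
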